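\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\def\Zz{{\mathbb Z}}
\def\pparagraph#1{\medskip\noindent{\bf #1}}

\title[Aperiodic SFTs on hyperbolic groups: a short proof]{A short construction of strongly aperiodic\\ subshifts of finite type on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We give a short proof of a theorem of Cohen, Goodman-Strauss and Rieck~\cite{CGR}.

\medskip\noindent
{\bf Theorem.} {\em Let $G$ be a hyperbolic group. There is a strongly aperiodic subshift of finite type on $G$ exactly when $G$ is finite or one-ended.}
\medskip

Section~\ref{sec:intro} compares the argument with earlier work, and Section~\ref{sec:outline} sketches it. The details occupy Sections~\ref{sec:setup}--\ref{sec:aperiodicity} and fit together in this way.

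\begin{proof}[Proof of the Theorem]
For one-ended $G$, Proposition~\ref{prop:sft} provides a subshift of finite type. It is non-empty by Proposition~\ref{prop:exist}, and $G$ acts freely on it by Proposition~\ref{prop:free}. Proposition~\ref{prop:ends} covers finite groups and groups with more than one end.
\end{proof}

\section{Introduction}\label{sec:intro}

A subshift of finite type (SFT) on a group is the set of labellings of the group that obey finitely many local rules. It is strongly aperiodic if the rules can be obeyed, but never by a labelling with a non-trivial symmetry. The first example, on $\Zz^2$, is due to Berger~\cite{Berger}.

\pparagraph{Incommensurable growth.}
Kari~\cite{Kari} derived aperiodicity on $\Zz^2$ from the multiplicative independence of $2$ and $3$, and Goodman-Strauss~\cite{GS} carried his method to the hyperbolic plane. Cohen and Goodman-Strauss~\cite{CG} treated surface groups by overlaying two structures with incommensurable growth rates.

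\pparagraph{Hyperbolic groups.}
Gromov~\cite{Gromov} and Coornaert and Papadopoulos~\cite{CP} encoded horofunctions on a hyperbolic group in an SFT. The idea of~\cite{CGR} is to put a population on the horospheres, in which the number of children of a person is a power of a fixed prime and depends only on the horosphere. This population must keep pace with the growth rate of the group, and it cannot do so periodically. Rieck~\cite{Rieck} gives an exposition of that proof. Bartholdi~\cite{Bartholdi} applies the construction to the domino problem and gives another proof that horospheres are connected.

\pparagraph{What is kept and what is changed.}
From~\cite{CGR} we keep the populations and their vocabulary, an auxiliary colouring, and the use of Swarup's cut point theorem to connect horospheres. That theorem is the one deep result we quote. There are two main changes.

First, we use two populations, one for the prime $2$ and one for the prime $3$, and compare them with each other. The growth rate of the group then plays no part. Second, we build each population inwards from a large finite sphere, and a parent is by definition a bundle of children. In~\cite{CGR} the generations are distributed separately and have to be matched afterwards.

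As a result we need no shortlex automaton, Perron--Frobenius measure, divergence graph or translation-like action, and we do not use Hall's theorem. Torsion also needs no separate treatment.

\section{Outline of the proof}\label{sec:outline}

\pparagraph{The rules.}
A configuration describes a height function $h\colon G\to\Zz$ and, for $q=2,3$, a population $V_q$ spread densely over every $m$th level of $h$. Everyone has a parent nearby, $m$ levels down. The number of children of a member of $V_q$ is a power of $q$, and neighbours on a level must agree on it. Levels are coarsely connected (Section~\ref{sec:horo}), so the whole level agrees.

\pparagraph{Existence.}
Start with people on a large sphere and push them $m$ steps towards the centre. A counting estimate shows that many of them arrive near every point. After passing remainders along a spanning tree, we can tie them into bundles of equal size (Section~\ref{sec:count}). The bundles form the previous generation. We repeat this and pass to a limit (Section~\ref{sec:settle}).

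\pparagraph{Aperiodicity.}
The two populations occupy the same ground, so they grow at the same rate. A symmetry that shifts the levels would therefore make a power of $2$ equal to a power of $3$. A symmetry that preserves the levels moves some point only a short distance, and the colouring forbids this (Section~\ref{sec:aperiodicity}).

\section{Set up}\label{sec:setup}

Let $G$ be a group with a fixed finite generating set and word metric $d$. Write $|x|=d(1,x)$ and $\Sigma_i=\{x:|x|=i\}$. The closed ball $B(x,t)$ has $b(t)$ elements, and $b(s+t)\le b(s)b(t)$. Geodesics are regarded as sequences of vertices of the Cayley graph.

A set $H\subset G$ is \emph{$k$-chained} if any two of its points are joined by a finite sequence in $H$ with steps of length at most $k$. A subset $Y\subset H$ is \emph{$l$-dense} in $H$ if every point of $H$ is within $l$ of $Y$. An $l$-dense subset of a $k$-chained set is $(k+2l)$-chained.

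\subsection{Subshifts of finite type}
For a finite set $\mathcal A$, the group acts on labellings $\omega\in\mathcal A^G$ by $(\omega\cdot g)(x)=\omega(gx)$. An \emph{SFT of radius $\rho$} is the set of all $\omega$ such that, for every $g$, the restriction of $\omega\cdot g$ to $B(1,\rho)$ belongs to a given list. It is \emph{strongly aperiodic} if it is non-empty and $G$ acts freely on it.

The second part of the next proposition is due to Cohen~\cite{Cohen}. We include a proof for completeness; nothing later depends on it.

\begin{prop}\label{prop:ends}
A finite group has a strongly aperiodic SFT. A finitely generated group with more than one end has none.
\end{prop}

\begin{proof}
If $G$ is finite, take the set of bijections $G\to G$.

Suppose $G$ has more than one end. Remove a ball so as to leave at least two infinite components, and let $A$ be one of them. Both $A$ and $A^c$ are infinite and connected, and the set $F$ of endpoints of edges between them is finite. Choose $g_1$ with $g_1F\subset A$. The connected set $A^c$ misses $g_1F$, so it lies in $g_1A^c$ or in $g_1A$. Hence $g_1A$ or $g_1A^c$ is contained in $A$, properly since $g_1F$ meets both. Likewise there is $g_2$ such that $g_2A$ or $g_2A^c$ is properly contained in $A^c$. Thus $gA\subsetneq A$ for some $g\in\{g_1,g_2^{-1},g_1g_2\}$. This $g$ has infinite order, so $g^kF$ leaves every finite set as $|k|\to\infty$. The nested sets $g^kA$ therefore have empty intersection and union $G$.

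Let $\omega$ belong to an SFT of radius $\rho$, and let $F'$ be the $2\rho$-neighbourhood of $F$. Infinitely many of the labellings $\omega\cdot g^k$, $k\geq 0$, agree on $F'$. After replacing $\omega$ by one of them, we find a positive power $f$ of $g$ such that $F'\subset f^{-1}A\setminus fA$ and $\omega(fx)=\omega(x)$ for $x\in F'$. Let $\omega'$ be the $f$-invariant labelling that equals $\omega$ on the fundamental domain $A\setminus fA$. It also equals $\omega$ on $F'$. Every ball of radius $\rho$ is carried by a power of $f$ into $A\setminus fA$ or into $F'$, so $\omega'$ belongs to the SFT.
\end{proof}

\subsection{Hyperbolic groups}
From now on $G$ is hyperbolic and one-ended, with boundary $\partial G$. Put $(x\cdot y)_o=\frac12\bigl(d(o,x)+d(o,y)-d(x,y)\bigr)$. We use the following textbook facts~\cite{BH,CDP,GH}. The group $G$ is finitely presented, and any two distinct points of $G\cup\partial G$ are joined by a geodesic. Moreover, for some integer $\delta\ge1$:

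\begin{itemize}
\item[(H1)] If $\alpha,\beta$ are geodesics from $o\in G$ to $x,y\in G$, then $d(\alpha(t),\beta(t))\le\delta$ for $0\le t\le(x\cdot y)_o$.
\item[(H2)] In a geodesic triangle or bigon with vertices in $G\cup\partial G$, each side lies within $\delta$ of the union of the remaining sides.
\item[(H3)] If $\eta\in\partial G$ and $F\subset G$ is finite, then geodesics from $\eta$ to $\eta'$ miss $F$ for all $\eta'\in\partial G\setminus\{\eta\}$ close enough to $\eta$.
\end{itemize}

Being one-ended, $G$ is non-elementary. It therefore contains a free group of rank two and is not amenable, so F\o lner's criterion gives:

\begin{itemize}
\item[(H4)] There is $\varepsilon>0$ such that $b(t+1)\ge(1+\varepsilon)b(t)$ for all $t\ge0$.
\end{itemize}

Finally, the boundary of a one-ended hyperbolic group is connected, and by Swarup's theorem~\cite{Swarup} (see also~\cite{BM,Bowditch}) it has no cut point. In other words:

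\begin{itemize}
\item[(H5)] The space $\partial G\setminus\{\xi\}$ is connected for every $\xi\in G\cup\partial G$.
\end{itemize}

\section{Connectivity of horospheres}\label{sec:horo}

The following definition lets us handle spheres and horospheres together.

\begin{definition}
A $1$-Lipschitz function $h\colon G\to\Zz$ is a \emph{height function} if there is $\xi\in G\cup\partial G$ such that every $x\in G$ is joined to $\xi$ by a geodesic along which $h$ drops by $1$ at each step.
\end{definition}

For example, $x\mapsto|x|$ is a height function, with $\xi=1$.

\begin{lem}\label{lem:chained}
Every level set of a height function is $4\delta$-chained.
\end{lem}

\begin{proof}
Let $H$ be a non-empty level set. For each $\eta\in\partial G\setminus\{\xi\}$ fix a geodesic $\gamma_\eta$ from $\xi$ to $\eta$. If $y$ precedes $x$ on $\gamma_\eta$, then by (H2) $y$ is within $\delta$ of a point $y'$ on the descending geodesic from $x$ to $\xi$. Since $d(x,y')=h(x)-h(y')$, we get
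\begin{equation}\label{eq:monotone}
d(x,y)\le h(x)-h(y)+2\delta .
\end{equation}
So along $\gamma_\eta$ the function $h$ tends to $+\infty$ towards $\eta$. Towards $\xi$ it tends to $-\infty$ or, if $\xi\in G$, reaches its minimum on $G$. Hence $\gamma_\eta$ contains a point $p_\eta\in H$. If $x\in H$ is within $\delta$ of $y\in\gamma_\eta$, then $|h(y)-h(p_\eta)|\le\delta$, and~\eqref{eq:monotone} gives $d(y,p_\eta)\le3\delta$. Thus
\begin{equation}\label{eq:near}
x\in H \text{ and } d(x,\gamma_\eta)\le\delta\quad\Longrightarrow\quad d(x,p_\eta)\le4\delta .
\end{equation}

For $\eta'\ne\eta$ close to $\eta$, a geodesic from $\eta$ to $\eta'$ misses $B(p_\eta,\delta)$ by (H3). Then $p_\eta$ is within $\delta$ of $\gamma_{\eta'}$ by (H2), and $d(p_\eta,p_{\eta'})\le4\delta$ by~\eqref{eq:near}. The maximal $4\delta$-chained subset of $H$ containing $p_\eta$ is therefore a locally constant function of $\eta$. By (H5) it is constant.

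Finally, every $x\in H$ lies on a bi-infinite geodesic, because the Cayley graph is infinite, locally finite and vertex-transitive. By (H2), $x$ is within $\delta$ of $\gamma_\eta$ for some endpoint $\eta\ne\xi$ of that geodesic. So $d(x,p_\eta)\le4\delta$ by~\eqref{eq:near}.
\end{proof}

\section{Shadows and tokens}\label{sec:count}

For each $x\ne1$ choose a neighbour $P_0(x)$ with $|P_0(x)|=|x|-1$. For $0\le i\le|x|$ write $x_i=P_0^{|x|-i}(x)\in\Sigma_i$, so that $i\mapsto x_i$ is a geodesic from $1$ to $x$. Our first lemma is an elementary counting version of the shadow lemma of Sullivan and Coornaert~\cite{Sullivan,Coornaert}.

\begin{lem}\label{lem:shadow}
There is an integer $r\ge1$ such that, whenever $r\le i\le n$ and $x\in\Sigma_i$, at least $b(n-i)/r$ points $z\in\Sigma_n$ satisfy $d(z_i,x)\le r$.
\end{lem}

\begin{proof}
By (H4), choose an integer $s>\delta$ with $b(t+s-\delta)\ge2b(t)$ for all $t\ge0$. Let $r=b(4s)$, so $r>4s$. Put $T=n-i+4s$ and
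\[
Z=B(x,T)\setminus B(x_{i-s},\,T-s+\delta).
\]
Then $\#Z\ge b(T-s+\delta)\ge b(n-i)$.

Let $z\in Z$. We have $(1\cdot z)_x<s$. Otherwise, by (H1), a geodesic from $x$ to $z$ would be within $\delta$ of $x_{i-s}$ at time $s$, giving $d(x_{i-s},z)\le T-s+\delta$. Also $d(x,z)\ge d(x_{i-s},z)-s>T-2s$. Since $|z|=i+d(x,z)-2(1\cdot z)_x$, it follows that $n\le|z|\le n+4s$. Moreover $(x\cdot z)_1=i-(1\cdot z)_x>i-s$. So $d(x_{i-s},z_{i-s})\le\delta$ by (H1), and $d(x,z_i)\le2s+\delta\le r$.

Thus $z_n$ is a point of the required kind for each $z\in Z$, and the map $z\mapsto z_n$ is at most $b(4s)$-to-one on $Z$.
\end{proof}

The second lemma is the familiar device of passing remainders along a tree.

\begin{lem}\label{lem:tokens}
Let $a\geq 1$. Suppose that each vertex of a finite connected graph holds at least $a$ tokens, and that $a$ divides the total number of tokens. Then one can move each token across at most one edge so that the number at every vertex becomes a positive multiple of $a$.
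\end{lem}

\begin{proof}
Take a rooted spanning tree and treat the non-root vertices in order of decreasing depth. If a vertex holds $ka+e$ tokens when its turn comes, where $0\le e<a$, it sends $e$ of its original tokens one step towards the root. Here $k\ge1$, since it has sent nothing before. At the end, the number at the root is also a positive multiple of $a$.
\end{proof}

\section{Settlements}\label{sec:settle}

Fix the constants
\[
R=3r+7\delta,\qquad C=r\,b(r+\delta),\qquad N=9C\,b(R+\delta).
\]
By (H4), we can also fix an integer $m$ such that
\begin{equation}\label{eq:m}
m\ge R+2\delta\qquad\text{and}\qquad b(t+m)\ge3C\,b(t)\quad\text{for all }t\ge0 .
\end{equation}

\subsection{The local rules}

\begin{definition}\label{def:settlement}
A \emph{settlement} consists of
\begin{itemize}
\item a $1$-Lipschitz function $h\colon G\to\Zz$;
\item a map $P\colon G\to G$ with $d(x,Px)=1$ and $h(Px)=h(x)-1$;
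\item a colouring $\kappa\colon G\to\{1,\dots,b(\delta)\}$;
\item for $q=2,3$, a set $V_q\subset h^{-1}(m\Zz)\times\{1,\dots,N\}$ of \emph{people} and a \emph{parent map} $Q_q\colon V_q\to V_q$.
\end{itemize}
The person $(x,k)$ \emph{lives at} $x$, and stands for $x$ as an argument of $d$, $h$ or $P$. The words child, ancestor and descendant refer to $Q_q$, and everyone counts as their own ancestor and descendant. We require the following, for $q=2,3$.
\begin{itemize}
\item[(R1)] If $0<d(x,y)\le\delta$, then $\kappa(x)\ne\kappa(y)$.
\item[(R2)] If $h(x)=h(y)$ and $d(x,y)\le2m$, then $d(P^mx,P^my)\le\delta$.
\item[(R3)] Each $v\in V_q$ satisfies $h(Q_qv)=h(v)-m$ and $d(Q_qv,P^mv)\le R$.
\item[(R4)] Each $x\in h^{-1}(m\Zz)$ is within $R$ of a member of $V_q$ of the same height.
\item[(R5)] The number of children of each member of $V_q$ lies in $\{q,q^2,q^3,\dots\}$. It is the same for $u,v\in V_q$ whenever $h(u)=h(v)$ and $d(u,v)\le2m$.
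\end{itemize}
\end{definition}

A settlement determines a labelling of $G$. The label at $x$ records $h(x)\bmod m$, the generator $x^{-1}P(x)$ and the colour $\kappa(x)$. For each $q$ it also records which pairs $(x,k)$ belong to $V_q$ and, for each of these, the pair $(x^{-1}y,l)$, where $(y,l)=Q_q(x,k)$. Since $|x^{-1}y|\le m+R$, the labels come from a fixed finite set.

\begin{prop}\label{prop:sft}
The labellings determined by settlements form an SFT $\Omega$.
\end{prop}

\begin{proof}
Require that the residues at adjacent vertices differ by $-1$, $0$ or $1$; these cases are distinct because $m\ge3$. Require also that these increments sum to $0$ in $\Zz$ around each loop that spells one of the finitely many defining relators. They then sum to $0$ around every loop. So the residues lift to a $1$-Lipschitz function $h\colon G\to\Zz$, unique up to adding a multiple of $m$, and $h(x)-h(y)$ can be read along any path from $y$ to $x$. Every other requirement of Definition~\ref{def:settlement} can now be checked on balls of a fixed radius. For (R5), note that children live within $m+R$ of their parent.
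\end{proof}

As in Section~\ref{sec:count}, write $x_j=P^{h(x)-j}(x)$ for $j\le h(x)$. Lines of ancestors stay close to these points.

\begin{lem}\label{lem:drift}
If $v$ is an ancestor of $u$ and $h(v)=j$, then
\[
d(u_j,v)\le R+\delta\qquad\text{and}\qquad d(u_{j-m},P^mv)\le\delta .
\]
\end{lem}

\begin{proof}
The first inequality is trivial for $v=u$. For any $v$, the first implies the second by (R2), since $R+\delta\le2m$. The second, with (R3), implies the first for the parent of $v$.
\end{proof}

This proof uses (R3) only between $u$ and $v$, so it applies equally to the partly built populations below.

\subsection{The existence of settlements}

\begin{prop}\label{prop:exist}
The SFT $\Omega$ is not empty.
\end{prop}

\begin{proof}
Let $n$ be a large multiple of $m$. We will satisfy the rules on $B(1,n)$, except within a distance of $1$ and of $\Sigma_n$ that does not depend on $n$. Translating a point of $\Sigma_{\lfloor n/2\rfloor}$ to the identity then gives labellings that obey the rules on larger and larger balls about $1$. By compactness, $\Omega\ne\emptyset$.

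Take $h(x)=|x|$ and $P=P_0$. A greedy colouring satisfies (R1). Rule (R2) holds at heights $i\ge m$ by (H1), because points $x,y\in\Sigma_i$ with $d(x,y)\le2m$ have $(x\cdot y)_1\ge i-m$.

Fix $q\in\{2,3\}$. We build generations $W_n,W_{n-m},\dots,W_m$ of $V_q$, with $W_i$ living on $\Sigma_i$, so that each member of $W_i$ has exactly $M_i$ descendants in $W_n$. Here $M_n=1$, and for $i<n$ we let $M_i$ be the largest power of $q$ not exceeding $b(n-i)/C$. By~\eqref{eq:m} we have $b(n-i)/C\ge3b(n-i-m)\ge qM_{i+m}$, so
\[
a_i:=M_i/M_{i+m}\in\{q,q^2,q^3,\dots\}.
\]

\pparagraph{The outermost generation.}
Some power of $q$ lies between $\#\Sigma_n$ and $q\,\#\Sigma_n$. Form $W_n$ by placing between $1$ and $q$ people at each point of $\Sigma_n$, so that $\#W_n$ is a power of $q$.

\pparagraph{From children to parents.}
Suppose that $W_n,\dots,W_{i+m}$ have been built in accordance with (R3), where $i\ge m$. For each $v\in W_{i+m}$ put a token at $P^mv\in\Sigma_i$. Let $Y$ be the set of points that receive at least $a_i$ tokens.

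Let $x\in\Sigma_i$. By Lemma~\ref{lem:shadow}, at least $b(n-i)/r$ people $z\in W_n$ satisfy $d(z_i,x)\le r$. Between them they have at least $b(n-i)/(rM_{i+m})$ ancestors in $W_{i+m}$. By Lemma~\ref{lem:drift}, the tokens of these ancestors lie in $B(x,r+\delta)$. Some point of this ball therefore holds at least $b(n-i)/(CM_{i+m})\ge a_i$ tokens. Thus $Y$ is $(r+\delta)$-dense in $\Sigma_i$, and by Lemma~\ref{lem:chained} it is $(2r+6\delta)$-chained.

Move each token outside $Y$ to a nearest point of $Y$. The number of tokens, $\#W_n/M_{i+m}$, is a power of $q$ and is at least $a_i$, so it is divisible by $a_i$. Apply Lemma~\ref{lem:tokens} to the graph on $Y$ that joins points at distance at most $2r+6\delta$. Then divide the tokens at each $y\in Y$ into bundles of $a_i$. Declare each bundle to be a member of $W_i$ living at $y$, whose children are the owners of its tokens.

Each token has moved at most $(r+\delta)+(2r+6\delta)=R$, which gives (R3). Every point of $Y$ is inhabited, which gives (R4). Every member of $W_i$ has $a_i$ children, which gives (R5), and so has $M_i$ descendants in $W_n$.

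\pparagraph{The population bound.}
Let $x\in\Sigma_i$ with $i<n$. By Lemma~\ref{lem:drift}, the descendants in $W_n$ of the people at $x$ all live in $B(x,n-i+R+\delta)$. Since $M_i>b(n-i)/(qC)$, the number of people at $x$ is at most
\[
\frac{q\,b(n-i+R+\delta)}{M_i}\le q^2C\,b(R+\delta)\le N .
\]
They can therefore be numbered as Definition~\ref{def:settlement} requires.
\end{proof}

\section{Aperiodicity}\label{sec:aperiodicity}

Fix an arbitrary settlement.

\begin{lem}\label{lem:merge}
For any $x,y\in G$ we have $d(x_j,y_j)\le\delta$ for all sufficiently negative $j\in m\Zz$. Consequently $h$ is a height function.
\end{lem}

\begin{proof}
By (R2), the conclusion holds for $x,y$ as soon as $d(x_j,y_j)\le2m$ for one $j\in m\Zz$. If $x$ and $y$ are adjacent, this is so for the largest $j\in m\Zz$ with $j\le\min\{h(x),h(y)\}$. If the conclusion holds for $x,y$ and for $y,z$, then it holds for $x,z$, because $2\delta\le2m$. Hence it holds for all pairs.

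The rays $t\mapsto P^tx$ are geodesics, because $h$ is $1$-Lipschitz and drops by $1$ at each step. We have just shown that they all have the same endpoint in $\partial G$.
\end{proof}

The function $h$ is onto $\Zz$, since $P$ lowers heights and everyone has children. Let $j\in m\Zz$. By Lemma~\ref{lem:chained} and (R4), the homes of the members of $V_q$ of height $j$ form a non-empty $(4\delta+2R)$-chained set. Since $4\delta+2R\le2m$, rule (R5) shows that these people all have the same number $c_q(j)$ of children. A member of $V_q$ of height $0$ therefore has exactly
\[
D_q(t)=c_q(0)\,c_q(m)\cdots c_q((t-1)m)
\]
descendants of height $tm$.

\begin{lem}\label{lem:compare}
There is $K$ such that $K^{-1}\le D_2(t)/D_3(t)\le K$ for all $t\ge1$.
\end{lem}

\begin{proof}
Fix $v\in V_2$ of height $0$. For each of its $D_2(t)$ descendants $u$ of height $tm$, use (R4) to choose $u'\in V_3$ of the same height with $d(u,u')\le R$. No one is chosen more than $Nb(R)$ times.

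Repeated use of (R2) gives $d(u_0,u'_0)\le\delta$. By Lemma~\ref{lem:drift}, the ancestor of $u'$ of height $0$ thus lives within $2R+3\delta$ of $v$. So at most $Nb(2R+3\delta)D_3(t)$ people are chosen, and
\[
D_2(t)\le N^2\,b(R)\,b(2R+3\delta)\,D_3(t).
\]
The same argument applies with $2$ and $3$ exchanged.
\end{proof}

\begin{prop}\label{prop:free}
The action of $G$ on $\Omega$ is free.
\end{prop}

\begin{proof}
Suppose that $g$ fixes the labelling of our settlement. Then left multiplication by $g$ preserves $\kappa$ and commutes with $P$, and $(x,k)\mapsto(gx,k)$ is a permutation of $V_q$ that commutes with $Q_q$. The function $x\mapsto h(gx)$ is a $1$-Lipschitz lift of the same residues as $h$, so $h(gx)=h(x)+pm$ for some integer $p$ independent of $x$. Replacing $g$ by $g^{-1}$ if necessary, assume that $p\ge0$.

If $p>0$, then $c_q(j+pm)=c_q(j)$ for all $j\in m\Zz$, so $D_q(tp)=D_q(p)^t$ for all $t\ge1$. Lemma~\ref{lem:compare} now forces $D_2(p)=D_3(p)$. This is impossible, because $D_2(p)$ is even and $D_3(p)$ is odd.

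So $p=0$, and $(gx)_j=g\,x_j$ for all $x$ and all $j\le h(x)$. By Lemma~\ref{lem:merge}, some point $y=x_j$ satisfies $d(y,gy)\le\delta$. Since $\kappa(gy)=\kappa(y)$, rule (R1) gives $gy=y$. Hence $g=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bartholdi} L.~Bartholdi, \emph{The domino problem for hyperbolic groups}, arXiv:2305.06952.

\bibitem{Berger} R.~Berger, \emph{The undecidability of the domino problem}, Mem. Amer. Math. Soc. 66 (1966).

\bibitem{BM} M.~Bestvina and G.~Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. 4 (1991), 469--481.

\bibitem{Bowditch} B.~H. Bowditch, \emph{Connectedness properties of limit sets}, Trans. Amer. Math. Soc. 351 (1999), 3673--3686.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Cohen} D.~B. Cohen, \emph{The large scale geometry of strongly aperiodic subshifts of finite type}, Adv. Math. 308 (2017), 599--626.

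\bibitem{CG} D.~B. Cohen and C.~Goodman-Strauss, \emph{Strongly aperiodic subshifts on surface groups}, Groups Geom. Dyn. 11 (2017), 1041--1059.

\bibitem{CGR} D.~B. Cohen, C.~Goodman-Strauss and Y.~Rieck, \emph{Strongly aperiodic subshifts of finite type on hyperbolic groups}, Ergodic Theory Dynam. Systems 42 (2022), 2740--2783; arXiv:1706.01387.

\bibitem{Coornaert} M.~Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993), 241--270.

\bibitem{CDP} M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{CP} M.~Coornaert and A.~Papadopoulos, \emph{Symbolic dynamics and hyperbolic groups}, Lecture Notes in Math. 1539, Springer, 1993.

\bibitem{GH} \'E.~Ghys and P.~de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. 83, Birkh\"auser, 1990.

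\bibitem{GS} C.~Goodman-Strauss, \emph{A strongly aperiodic set of tiles in the hyperbolic plane}, Invent. Math. 159 (2005), 119--132.

\bibitem{Gromov} M.~Gromov, \emph{Hyperbolic groups}, in: Essays in group theory, Springer, 1987, 75--263.

\bibitem{Kari} J.~Kari, \emph{A small aperiodic set of Wang tiles}, Discrete Math. 160 (1996), 259--264.

\bibitem{Rieck} Y.~Rieck, \emph{Strongly aperiodic SFTs on hyperbolic groups: where to find them and why we love them}, arXiv:2202.00212.

\bibitem{Sullivan} D.~Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979), 171--202.

\bibitem{Swarup} G.~A. Swarup, \emph{On the cut point conjecture}, Electron. Res. Announc. Amer. Math. Soc. 2 (1996), 98--100.

\end{thebibliography}

\end{document}
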